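\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{st}{}{}{\itshape}{}{\bfseries}{:}{ }{\thmnumber{#2. }\thmname{#1}}
\newtheoremstyle{rk}{}{}{}{}{\bfseries}{:}{ }{\thmnumber{#2. }\thmname{#1}}
\theoremstyle{st}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{rk}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\qed\par\medskip}
\def\un{\mathbf{1}}
\def\I{\mathbb{I}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\CD{\mathcal{D}}
\def\CP{\mathcal{P}}
\def\CT{\mathcal{T}}
\def\CX{\mathcal{X}}
\def\kb{\overline{k}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ker{\mathrm{Ker}}
\def\Id{\mathrm{Id}}
\def\Gal{\mathrm{Gal}}
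\def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}}
\def\Inf{\mathrm{Inf}}
\def\Def{\mathrm{Def}}
\def\proj{\mathrm{proj}}

\begin{document}
\centerline{\Large\bf Green fields and tensor categories}\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize {\bf Abstract:} We determine the tensor categories which embed in the category of finitely generated projective modules over a Green field. Over any base field, and for all finite groups as well as for $p$-groups, they are exactly the rigid symmetric categories without non zero negligible morphisms. In particular, every finite dimensional symmetric algebra is the endomorphism algebra of a projective module over a Green field with finite dimensional evaluations. So Green fields need not be semisimple, which answers a question of Bouc and Romero. In characteristic~0, we use $B$-groups to classify the Green fields all of whose extensions are semisimple. They are the Green fields of at most exponential growth, and they are Galois twists of functors of class functions. The classification of strict Green fields of characteristic 0 follows. Finally, we show that the Green algebra of bimodules of a finite group $G$ in characteristic $p$ is semisimple if and only if $p$ does not divide $|G|$.\vspace{2ex}\par}
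{\footnotesize {\bf AMS Subject classification:} 18M05, 19A22, 20J15.\par}

\section{Introduction}
A {\em Green field} is a non zero commutative Green biset functor whose only ideals are 0 and itself. The name was proposed by Bouc (\cite{relative}, Remark~7.21), who met such functors as direct factors of shifted Burnside functors on $p$-groups. Their theory was developed by Bouc and Romero~\cite{fields} around one question: is every module over a Green field semisimple? This is true for the functor of rational representations in characteristic 0, by a theorem of Barker~\cite{barker}. It is also true for the {\em strict} Green fields, those which satisfy a K\"unneth formula. The general question was left open in~\cite{fields}, and so was the special case of the Green ring.

This paper shows that the answer is negative in the strongest possible sense. The finitely generated projective modules over a Green field form a rigid symmetric monoidal category with no non zero negligible morphisms. We prove that {\em every} such category is a full tensor subcategory of the projective modules over some Green field (Theorem~\ref{main}), and we say exactly when this Green field can be chosen with finite dimensional evaluations (Corollary~\ref{iff}). This holds over any field, and for any non-trivial class of finite groups closed under subquotients and products. It follows that the endomorphism algebras which occur in the finite dimensional case are precisely the symmetric algebras (Corollary~\ref{symmetric}).

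In characteristic 0, we then find where the analogy with fields stops. A Green field is called {\em cyclotomic} if the Burnside idempotents of all non-trivial $B$-groups vanish in it. The cyclotomic Green fields are semisimple, and we classify them by Galois data (Theorem~\ref{cyclo}). Any other Green field has superexponential growth. If its evaluations are finite dimensional over an algebraically closed field, then its extensions already contain all the above tensor categories (Theorem~\ref{relativeversion}). So the cyclotomic Green fields are exactly those whose extensions are all semisimple (Theorem~\ref{dichotomy}). In particular, over an algebraically closed field of characteristic 0, the functor of complex characters is the only strict Green field.

Finally, we settle the case of the Green ring, for each finite group separately (Theorem~\ref{greenring}).

Several known ideas enter the proofs. Dividing a free object by the radical of a multiplicative invariant is the universal construction of~\cite{bhmv}. Our free object is a variant of the $-_+$ construction of~\cite{brv}, and labelling points by an algebra with a trace is modelled on Mori's wreath product categories~\cite{mori}. The closest earlier example lies outside the theory of bisets: Snowden~\cite{snowden} observed that the category which Knop~\cite{knop} attaches to finite sets has nilpotent endomorphisms of non zero trace. Theorem~\ref{cyclo} is a multiplicative counterpart of Barker's description of the modules over the functor of rational representations.

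\section{Review of Green fields}
Our reference for biset functors is~\cite{book}. Let $k$ be a field. Let $\CD$ be a class of finite groups which is closed under isomorphisms, subquotients and direct products, and contains a non-trivial group. All biset functors are defined on~$\CD$, and the finite groups at which they are evaluated are understood to lie in $\CD$. We write $\CB$ for the $k$-linear biset category of $\CD$, and $\un$ for the trivial group. A homomorphism $\varphi:H\to G$ makes $G$ an $(H,G)$-biset and a $(G,H)$-biset. The operations given by these bisets are denoted by $\varphi^*$ and $\varphi_*$, respectively.

\begin{defi}
A {\em tensor category} is an essentially small $k$-linear symmetric monoidal category, in which every object $X$ has a dual $X^*$, and whose unit object $\I$ satisfies $\End(\I)=k$. It is {\em non degenerate} if every non zero morphism $\I\to X$ has a left inverse. An {\em embedding} of tensor categories is a fully faithful $k$-linear strong symmetric monoidal functor.
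\end{defi}

Tensor categories are not assumed to be abelian, or even additive. Recall that a morphism $f:X\to Y$ is {\em negligible} if $g\circ f$ has trace zero for all $g:Y\to X$. By duality, a tensor category is non degenerate if and only if all its negligible morphisms are zero. In general these morphisms form a tensor ideal, and the quotient by this ideal is non degenerate.

Let $\CT$ be a tensor category. A {\em commutative Green functor on $\CT$} is a $k$-linear lax symmetric monoidal functor $\Psi$ from $\CT$ to vector spaces. Its products $\Psi(x)\times\Psi(y)\to\Psi(x\otimes y)$ are denoted by $\times$. It defines a rigid symmetric monoidal category $\CP_\Psi$, with the same objects as $\CT$, in which
$$\Hom_{\CP_\Psi}(x,y)=\Psi(y\otimes x^*).$$
Morphisms are composed by taking their product and applying an evaluation map. There is a canonical symmetric monoidal functor $\CT\to\CP_\Psi$, and $\Psi=\Hom_{\CP_\Psi}(\I,-)$.

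The category $\CB$ is a tensor category for the direct product, and each group is its own dual. The commutative Green functors $A$ on $\CB$ are the commutative Green biset functors, and $\CP_A$ is the category of Section~8.6 of~\cite{book}. We denote by $\proj(A)$ its completion under finite direct sums and retracts. This is equivalent to the category of finitely generated projective $A$-modules, the group $G$ corresponding to the shifted module $A_G$. Each $A(G)$ is a commutative ring, with product denoted by a dot. If $a,b\in A(G)$ are viewed as morphisms $\un\to G$ and $G\to\un$, then $b\circ a=\Def_\un^G(a\cdot b)$.

A Green field $A$ is {\em semisimple} if all $A$-modules are semisimple. It is {\em strict} if all the product maps $A(G)\otimes_{A(\un)}A(H)\to A(G\times H)$ are bijective. The following collects Lemmas~3.6 and~3.7, Corollary~3.18 and Theorem~4.1 of~\cite{fields}.

\begin{prop}\label{known}
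Let $A$ be a non zero commutative Green biset functor.
\begin{enumerate}
\item $A$ is a Green field if and only if for any $G$ and any non zero $a\in A(G)$, there is $b\in A(G)$ with $b\circ a=1$. Then $A(\un)$ is a field, and $A$ is a Green biset functor over $A(\un)$.
\item A Green field $A$ is semisimple if and only if all the algebras $\big(A(G\times G),\circ\big)$ are semisimple.
\item A strict Green field is semisimple.
\end{enumerate}
\end{prop}

The dimensions of the evaluations of a Green field $A$ are always taken over $A(\un)$. We say that $A$ has {\em finite type} if they are all finite. An {\em extension} of $A$ is a Green field $A'$ together with a morphism of Green biset functors $A\to A'$, which is necessarily injective.

\begin{lem}\label{finitetype}
A semisimple Green field has finite type.
\end{lem}
\begin{pf}
The module $A_G$ is finitely generated and semisimple, so it has finite length. The dimension of $A(G)=\Hom_A(A,A_G)$ over $A(\un)=\End_A(A)$ is the multiplicity of the simple module $A$ in $A_G$.
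\end{pf}

\section{An embedding criterion}
Let $\CC$ be a tensor category. Let $\CC\boxtimes\CB$ be the tensor category whose objects are the pairs $(c,G)$, the morphisms from $(c,G)$ to $(c',G')$ being the elements of $\Hom_\CC(c,c')\otimes_k\Hom_\CB(G,G')$.

\begin{defi}
An {\em augmentation} of a commutative Green functor $\Psi$ on $\CC\boxtimes\CB$ is a natural transformation $\tau:\Psi(-,\un)\to\Hom_\CC(\I,-)$ which preserves products and identity elements.
\end{defi}

An augmentation induces a functor, also denoted by $\tau$, from the full subcategory of $\CP_\Psi$ on the objects $(c,\un)$ to $\CC$. It is left inverse to the canonical functor $c\mapsto(c,\un)$.

\begin{prop}\label{criterion}
Let $\Psi$ be a commutative Green functor on $\CC\boxtimes\CB$, with an augmentation $\tau$. For an object $x$ of $\CC\boxtimes\CB$, set
$$J(x)=\{a\in\Psi(x)\mid \tau(b\circ a)=0\hbox{ for all $c$ and all $b:x\to(c,\un)$ in $\CP_\Psi$}\}.$$
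\begin{enumerate}
\item $A=\Psi(\I,-)/J(\I,-)$ is a commutative Green biset functor, with $A(\un)=k$. If $\CC$ is non degenerate, then $A$ is a Green field.
\item Suppose that for each object $X$ of $\CC$, there are a group $S$ and elements $i\in\Psi(X^*,S)$ and $j\in\Psi(X,S)$ such that $\tau(j\circ i)=\Id_X$. Then there is an embedding $\CC\to\proj(A)$, and it sends $X$ to a retract of $S$.
\end{enumerate}
\end{prop}
\begin{pf}
1. By definition, $J$ is stable under composition on the left with the morphisms of $\CP_\Psi$. So it is a subfunctor of $\Psi$. It is an ideal, since $a'\times a=(a'\otimes\Id_x)\circ a$. Hence $\overline\Psi=\Psi/J$ is a commutative Green functor, and so is $A$. As $\tau$ is a functor, we have $J(c,\un)=\Ker\,\tau_c$. Thus $\tau$ induces isomorphisms
\begin{equation}\label{full}
\overline\Psi(c,\un)\cong\Hom_\CC(\I,c),
\end{equation}
and in particular $A(\un)=k$. Suppose that $\CC$ is non degenerate, and that $a\in\Psi(\I,G)$ is not in $J$. Choose $b$ such that $\tau(b\circ a)\neq0$, and a left inverse $f$ of this morphism. Then $(f\circ b)\circ a$ maps to 1 in $A(\un)$. So $A$ is a Green field, by Proposition~\ref{known}.

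2. By~(\ref{full}), the canonical functor $\CC\to\CP_{\overline\Psi}$ is an embedding. In $\CP_{\overline\Psi}$, the morphisms $i:(X,\un)\to(\I,S)$ and $j:(\I,S)\to(X,\un)$ satisfy $j\circ i=\Id$, again by~(\ref{full}). So every object $(X,G)$ is a retract of an object $(\I,S\times G)$ of the full subcategory $\CP_A$. Hence the completion of $\CP_{\overline\Psi}$ under finite direct sums and retracts is equivalent to $\proj(A)$, as a tensor category.
\end{pf}

We will apply this criterion twice, and the elements $i$ and $j$ will come each time from a hyperbolic form. We work in the symmetric monoidal category of formal, possibly infinite, direct sums of objects of $\CC$, where $\Hom(c,\bigoplus c_\lambda)=\bigoplus\Hom_\CC(c,c_\lambda)$ for $c$ in $\CC$.

\begin{nota}\label{hyperbolic}
For a set $\CX$ of objects of $\CC$, let $W(\CX)=\bigoplus_{X\in\CX}(X\oplus X^*)$. Let $\omega:W(\CX)\otimes W(\CX)\to\I$ be the symmetric form given by evaluation on the summands $X\otimes X^*$ and $X^*\otimes X$, and by zero elsewhere. For $X\in\CX$, let
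$$\iota_X:\I\to X^*\otimes W(\CX)\quad\hbox{and}\quad\iota'_X:\I\to X\otimes W(\CX)$$
be the morphisms given by coevaluation.
\end{nota}

By the triangle identities, contracting the two factors $W(\CX)$ of $\iota'_X\otimes\iota_X$ by $\omega$ gives the morphism $\I\to X\otimes X^*$ which corresponds to $\Id_X$.

\section{The embedding theorem}
Let $\CC$ be a tensor category, and $\CX$ be a set of representatives of its isomorphism classes of objects. For each $X\in\CX$, we choose a non-trivial group $S_X$ in~$\CD$. When $\CX$ is countable, we choose these groups pairwise non isomorphic, for instance among the direct powers of a given group.

The construction puts a label on each proper normal subgroup of each group.

\begin{nota}
Let $Q$ be a non-trivial group, and $W_Q=W(\{X\in\CX\mid S_X\cong Q\})$. Let $\Lambda_Q=\I\oplus W_Q\oplus\I$ be the commutative algebra with these summands in degrees $0,1,2$, whose unit is the inclusion in degree $0$, and whose product $W_Q\otimes W_Q\to\I$ is $\omega$. Let $t:\Lambda_Q\to\I$ be the morphism equal to the identity on both copies of $\I$, and to zero on $W_Q$.

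For a group $H$, let $\Omega(H)$ be the set of proper normal subgroups of $H$, and
$$M(H)=\bigotimes_{N\in\Omega(H)}\Lambda_{H/N},\qquad M(c,H)=\Hom\big(\I,c\otimes M(H)\big).$$
\end{nota}

The commutative algebra $M(H)$ is the coproduct of its factors. So for a homomorphism $f:H'\to H$, we can define an algebra morphism $f^*:M(H)\to M(H')$ factor by factor:
\begin{itemize}
\item If $f(H')N=H$, then $H'/f^{-1}(N)\cong H/N$, and the factor of index $N$ is sent identically to the factor of index $f^{-1}(N)$.
\item Otherwise, its part of positive degree is sent to zero.
\end{itemize}
For $g:H''\to H'$, the group $H''$ maps onto $H/N$ if and only if $H'$ maps onto $H/N$ and $H''$ maps onto $H'/f^{-1}(N)$. Hence $(fg)^*=g^*f^*$. Inner automorphisms act trivially.

If $\pi:H\to Q$ is surjective, we view $\Omega(Q)$ as a subset of $\Omega(H)$. We let $\pi_!:M(H)\to M(Q)$ be the morphism which applies $t$ to all the factors with index outside $\Omega(Q)$. For $Q=\un$, we denote it by $t_H:M(H)\to\I$. Since $t$ preserves the unit, we have
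\begin{equation}\label{tinf}
t_H\,\pi^*=t_Q.
\end{equation}
All these morphisms act on the spaces $M(c,H)$ by composition. The multiplication of $M(H)$ gives products $M(c,H)\times M(c',H)\to M(c\otimes c',H)$, denoted by a dot.

\begin{lem}\label{square}
Let $\pi_1:H_1\to Q$ and $\pi_2:H_2\to Q$ be surjective, and let $H=H_1\times_QH_2$, with projections $p_1$ and $p_2$. Then for $m_1\in M(c_1,H_1)$ and $m_2\in M(c_2,H_2)$
$$t_H(p_1^*m_1\cdot p_2^*m_2)=t_Q(\pi_{1!}m_1\cdot\pi_{2!}m_2).$$
\end{lem}
\begin{pf}
The maps $p_1$ and $p_2$ are surjective, so $\Omega(H_1)$ and $\Omega(H_2)$ are subsets of $\Omega(H)$. Their intersection is $\Omega(Q)$, because $(\Ker\,p_1)(\Ker\,p_2)$ is the kernel of $H\to Q$. Hence both sides are obtained from the same morphism $M(H_1)\otimes M(H_2)\to\I$: for each $N\in\Omega(Q)$, multiply the two factors of index $N$ and apply $t$ to the result, and apply $t$ separately to every other factor.
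\end{pf}

\begin{nota}
Let $\Psi(c,G)$ be the vector space generated by the symbols $[H,\varphi,m]$, where $\varphi:H\to G$ is a homomorphism and $m\in M(c,H)$, subject to the following relations:
\begin{enumerate}
\item The symbol is linear in $m$, and does not change when $\varphi$ is composed with an inner automorphism of $G$.
\item $[H',\varphi\pi,\pi^*m]=[H,\varphi,m]$ for any surjective homomorphism $\pi:H'\to H$.
\end{enumerate}
\end{nota}

The morphisms of $\CC$ act on symbols through $m$. For a $(G',G)$-biset $U$, we set
$$U[H,\varphi,m]=\sum_{u}[H_u,p_1,p_2^*m],\qquad H_u=\{(g',h)\in G'\times H\mid g'u=u\varphi(h)\},$$
where $u$ runs through representatives of $G'\backslash U/\varphi(H)$. We also set
$$[H,\varphi,m]\times[H',\varphi',m']=[H\times H',\varphi\times\varphi',p_1^*m\cdot p_2^*m'].$$

\begin{lem}\label{free}
These formulas make $\Psi$ a commutative Green functor on $\CC\boxtimes\CB$. The maps $\tau:[H,\varphi,m]\in\Psi(c,\un)\mapsto t_H(m)$ define an augmentation of $\Psi$.
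\end{lem}
\begin{pf}
The group $H_u$ is the stabilizer of $u$ in $G'\times H$. Another choice of $u$ in its orbit conjugates $H_u$. This does not change $[H_u,p_1,p_2^*m]$, by the relations, and because inner automorphisms act trivially on $M(H)$. Conjugating $\varphi$ gives an isomorphic $(G'\times H)$-set $U$. If $\pi:H'\to H$ is surjective, then $G'\times H'$ and $G'\times H$ have the same orbits on $U$, and the maps $H'_u\to H_u$ are surjective. So the action of $U$ is well defined. It is additive in $U$, it commutes with the morphisms of $\CC$, and identity bisets act trivially.

Let $V$ be a $(G'',G')$-biset. Then $V\big(U[H,\varphi,m]\big)$ is a sum of symbols indexed by the orbits of $G''\times G'\times H$ on $V\times U$. The group in the symbol indexed by $(v,u)$ is the stabilizer of $(v,u)$. These orbits are in bijection with the orbits of $G''\times H$ on $V\times_{G'}U$. Moreover, forgetting the component in $G'$ maps the stabilizer of $(v,u)$ onto the stabilizer of its image in $V\times_{G'}U$. So Relation~2 gives
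$$V\big(U[H,\varphi,m]\big)=(V\times_{G'}U)[H,\varphi,m],$$
and $\Psi$ is a functor.

The product respects the relations. It is bifunctorial, since the orbits and stabilizers for a product of bisets are products of orbits and of stabilizers. It is associative and symmetric because $M$ is a functor to commutative algebras, and $[\un,\Id,\Id_\I]$ is an identity element. Finally $\tau$ is well defined by~(\ref{tinf}), and it is natural and unital. It preserves products by Lemma~\ref{square}, applied with $Q=\un$.
\end{pf}

\begin{thm}\label{main}
Let $\CC$ be a tensor category over a field $k$. There exist a commutative Green biset functor $A$ on $\CD$ with $A(\un)=k$, and an embedding $\CC\to\proj(A)$, such that:
\begin{enumerate}
\item If $\CC$ is non degenerate, then $A$ is a Green field.
\item If $\CC$ has finite dimensional morphism spaces and countably many isomorphism classes of objects, then all the evaluations of $A$ are finite dimensional.
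\end{enumerate}
\end{thm}
\begin{pf}
Let $A$ be the functor obtained from $\Psi$ and $\tau$ in Proposition~\ref{criterion}. Then Assertion~1 holds. The evaluation $G\times G\to\un$ in $\CB$ is the set $G$, with the action $g\cdot(x,y)=x^{-1}gy$. Applied to $[H,\varphi,m]\times[H',\varphi',m']$, it gives an element whose image by $\tau$ is
\begin{equation}\label{pairing}
\sum_{g\in[\varphi(H)\backslash G/\varphi'(H')]}t_{H_g}(p_1^*m\cdot p_2^*m'),
\end{equation}
where $H_g=\{(h,h')\in H\times H'\mid\varphi(h)=g\varphi'(h')g^{-1}\}$.

Let $X\in\CX$ and $S=S_X$. As $S$ is non-trivial, we have $\un\in\Omega(S)$. Using the factor of index $\un$, we view $\iota_X$ and $\iota'_X$ as elements of $M(X^*,S)$ and $M(X,S)$. Set $i=[S,\Id,\iota_X]$ and $j=[S,\Id,\iota'_X]$. For this pair, the sum~(\ref{pairing}) has a single term, so
$$\tau(j\circ i)=t_S(\iota'_X\cdot\iota_X)=\Id_X,$$
by the remark following Notation~\ref{hyperbolic}. Proposition~\ref{criterion} now gives the embedding.

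It remains to prove Assertion~2. Under its assumptions, each $M(Q)$ is a finite direct sum of objects of $\CC$, so $M(\I,Q)$ is finite dimensional. Fix a subgroup $K$ of $G$, and consider the symbols $a=[H,\varphi,m]$ of $\Psi(\I,G)$ with $\varphi(H)=K$. For $Q\leq K$, let $\varphi_Q:\varphi^{-1}(Q)\to Q$ be the restriction of $\varphi$, and set
$$a_Q=(\varphi_Q)_!\big(m|_{\varphi^{-1}(Q)}\big)\in M(\I,Q).$$
Let $b=[H',\varphi',m']\in\Psi(c,G)$. The group $H_g$ in~(\ref{pairing}) is the fibre product of two surjections onto $Q_g=K\cap g\varphi'(H')g^{-1}$, the first of which is $\varphi_{Q_g}$. By Lemma~\ref{square}
$$\tau(b\circ a)=\sum_{g\in[K\backslash G/\varphi'(H')]}t_{Q_g}(a_{Q_g}\cdot b_g),$$
where $b_g\in M(c,Q_g)$ depends only on $b$, $g$ and $K$. So any linear relation between the families $(a_Q)_{Q\leq K}$ also holds between the images of the symbols $a$ in $A(G)$. Letting $K$ vary, we get
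$$\dim A(G)\leq\sum_{Q\leq K\leq G}\dim M(\I,Q),$$
which is finite.
\end{pf}

\begin{cor}\label{iff}
Let $\CC$ be a tensor category over $k$.
\begin{enumerate}
\item $\CC$ embeds in $\proj(A)$ for some Green field $A$ with $A(\un)=k$ if and only if $\CC$ is non degenerate.
\item In this case, $A$ can be chosen of finite type if and only if $\CC$ has finite dimensional morphism spaces and countably many isomorphism classes of objects.
\end{enumerate}
\end{cor}
\begin{pf}
The conditions are sufficient by Theorem~\ref{main}. They pass to full tensor subcategories, so it is enough to check them for $\proj(A)$. A non zero morphism from $\un$ to a retract of $G_1\oplus\cdots\oplus G_r$ has a non zero component in some $A(G_i)$. So it has a left inverse, by Proposition~\ref{known}. If $A$ has finite type, then $\proj(A)$ has finite dimensional morphism spaces, hence it is a Krull--Schmidt category. It then has countably many isomorphism classes of objects, since $\CD$ does.
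\end{pf}

\begin{cor}\label{symmetric}
Let $E$ be a non zero finite dimensional $k$-algebra, and $S$ be a non-trivial group in $\CD$. The following are equivalent:
\begin{enumerate}
\item $E$ is a symmetric algebra.
\item There are a Green field $A$ of finite type with $A(\un)=k$, and a direct summand $P$ of $A_S$, such that $E\cong\End_A(P)$.
\end{enumerate}
In particular, over any field, there are Green fields of finite type which are not semisimple.
\end{cor}
\begin{pf}
\fbox{$2\Rightarrow1$} Since $\proj(A)$ is non degenerate, the categorical trace is a symmetrizing form on the endomorphism algebra of any of its objects.

\noindent\fbox{$1\Rightarrow2$} Let $\lambda$ be a symmetrizing form on $E$. Consider the oriented Brauer category of $(E,\lambda)$ (cf.~\cite{savage}). Its objects are the words in $X$ and $X^*$. Its morphisms are spanned by oriented matchings, each strand carrying a label in $E$, multilinearly in the labels. In a composition, the labels are multiplied along strands, and a closed loop labelled $e$ is replaced by $\lambda(e)$.

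This is a tensor category with countably many objects and finite dimensional morphism spaces. We have $\End(X)=E$, and the trace on this algebra is~$\lambda$. So $X$ has no non zero negligible endomorphism. Now apply Theorem~\ref{main} to the quotient by the negligible morphisms, choosing $S_X=S$.

For the last assertion, take $E=k[x]/(x^2)$.
\end{pf}

\begin{rem}
Every semisimple abelian tensor category is non degenerate. So the category of representations of any reductive group in characteristic 0, for instance, consists of projective modules over some Green field on $p$-groups, with the same morphisms and the same tensor product.
\end{rem}

\section{Cyclotomic Green fields}
In this section and the next one, $A$ is a Green field such that $k=A(\un)$ has characteristic 0. There is a unique morphism of Green biset functors $\Q B\to A$, where $B$ is the Burnside functor. We write $e_X^G$ for the primitive idempotent of $\Q B(G)$ indexed by $X\leq G$, and $e_G$ for the image of $e_G^G$ in $A(G)$. By Theorem~5.2.4 of~\cite{book}, the idempotent $e_X^G$ is a multiple of $\Ind_X^Ge_X^X$, and $\Res_X^Ge_X^G=e_X^X$. Moreover, for $N\trianglelefteq G$
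\begin{equation}\label{idem}
e_G\cdot\Inf_{G/N}^Ge_{G/N}=e_G,\qquad\Def_{G/N}^Ge_G=m_{G,N}\,e_{G/N},
\end{equation}
where $m_{G,N}=\frac{1}{|G|}\sum_{XN=G}|X|\,\mu(X,G)$. The group $G$ is a {\em $B$-group} if $m_{G,N}=0$ for all $N\neq\un$. In general, if $N$ is maximal such that $m_{G,N}\neq0$, then $\beta(G)=G/N$ is a $B$-group. By~(\ref{idem}), we have $e_G=0$ if and only if $e_{\beta(G)}=0$. As $m_{G,G}$ is the proportion of elements which generate $G$, the group $\beta(G)$ is trivial if and only if $G$ is cyclic.

\begin{defi}
The Green field $A$ is {\em cyclotomic} if $e_H=0$ for every non-trivial $B$-group $H$, or equivalently, if $e_G=0$ for every non cyclic group $G$.
\end{defi}

In terms of the spectrum studied in~\cite{primes}, this means that the prime ideal $\Ker(kB\to A)$ is the maximal ideal of $kB$.

\begin{nota}
Let $\Gamma_n=(\Z/n)^\times$, and let $\Gamma=\varprojlim\Gamma_n$, where $n$ runs through the orders of the cyclic groups in $\CD$. The group $\Gamma$ permutes the elements of each group in $\CD$, by $g\mapsto g^\gamma$.

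Let $U$ be a closed subgroup of $\Gamma$, and $\rho:\Gal(\kb/k)\to\Gamma/U$ be a continuous homomorphism. We denote by $R_{U,\rho}(G)$ the $k$-algebra of class functions $f:G\to\kb$ such that
$$f(g^\gamma)=\sigma\big(f(g)\big)\quad\hbox{whenever}\quad\gamma U=\rho(\sigma).$$
\end{nota}

A $(G',G)$-biset $V$ acts on class functions by the usual formula
\begin{equation}\label{class}
(Vf)(g')=\frac1{|G|}\sum_{g\in G}\big|\{v\in V\mid g'v=vg\}\big|\,f(g).
\end{equation}
The coefficients are rational, and invariant under $(g',g)\mapsto(g'^\gamma,g^\gamma)$. So $R_{U,\rho}$ is a commutative Green biset functor, for the product $(f\times f')(g,g')=f(g)f'(g')$. For $U=\Gamma$, it is the functor $kR_\Q$ of rational representations. For $U=\{1\}$ and the cyclotomic character $\rho$, it is the functor $kR_{\mathbb C}$.

\begin{thm}\label{cyclo}
\begin{enumerate}
\item $R_{U,\rho}$ is a semisimple cyclotomic Green field. The dimension of $R_{U,\rho}(G)$ is the number of orbits of $U$ on the conjugacy classes of $G$. Moreover $R_{U,\rho}$ is strict if and only if $U=\{1\}$.
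\item Every cyclotomic Green field $A$ with $A(\un)=k$ is isomorphic over $k$ to $R_{U,\rho}$, for a unique pair $(U,\rho)$.
\end{enumerate}
\end{thm}
\begin{pf}
1. By Galois descent, $\kb\otimes_kR_{U,\rho}(G)$ is the space of $U$-invariant class functions on $G$. This gives the dimension. The form $\frac1{|G|}\sum_gf(g)f'(g)$ is non degenerate on this space, so $R_{U,\rho}$ is a Green field. It is cyclotomic, since the character of $e_G^G$ is zero when $G$ is not cyclic.

The algebra $\big(\kb\otimes_kR_{U,\rho}(G\times G),\circ\big)$ is the commutant of $U$ in the endomorphism algebra of the space of class functions on $G$. It is semisimple, because $U$ acts through a finite group. So $R_{U,\rho}(G\times G)$ is semisimple, and $R_{U,\rho}$ is semisimple by Proposition~\ref{known}.

If $U=\{1\}$, the product maps are bijective, as they become so over $\kb$. Otherwise $U$ acts non trivially on some $G=\Z/n$. Then the number of its orbits on $G\times G$ exceeds the square of the number of its orbits on $G$, and $R_{U,\rho}$ is not strict.

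\medskip\noindent 2. We will use the following principle:
\begin{itemize}
\item[$(*)$] If two elements of $\Q B(G',G)$ act in the same way on rational valued class functions, then they act in the same way on $A$.
\end{itemize}
Indeed, by~(\ref{class}), their difference has zero character. So it is a linear combination of idempotents $e_X^{G'\times G}$ with $X$ non cyclic, and its image in $A(G'\times G)=\Hom_{\CP_A}(G,G')$ is zero. Multiplication by $e_G$ is a linear combination of the operations $\Ind_X^G\Res_X^G$, so $(*)$ also applies to formulas which involve it. We write $e_n=e_{\Z/n}$. The corresponding class function is the characteristic function of $\Gamma_n$.

{\em The algebra $L$.} Let $L_n=e_n\cdot A(\Z/n)$. This is a commutative $k$-algebra with identity $e_n$. An element $\gamma$ of $\Gamma$ acts on it by $\gamma^*$, viewing $\gamma$ as an automorphism of $\Z/n$. If $n$ divides $m$, and $\pi:\Z/m\to\Z/n$ is the projection, then $a\mapsto e_m\cdot\pi^*a$ is a $\Gamma$-equivariant algebra homomorphism $L_n\to L_m$. For $a\in L_n$ and $b\in L_m$, the principle $(*)$ shows that $\pi_*b\in L_n$, and that
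\begin{equation}\label{trace}
\pi_*(e_m\cdot\pi^*a)=\frac{n|\Gamma_m|}{m|\Gamma_n|}\,a,\qquad e_m\cdot\pi^*\pi_*b=\frac nm\sum_{\gamma\in\Ker(\Gamma_m\to\Gamma_n)}\gamma b.
\end{equation}
So $L_n$ identifies with the algebra of invariants of $\Ker(\Gamma_m\to\Gamma_n)$ in $L_m$. Let $L$ be the union of the algebras $L_n$. Then $L^\Gamma=L_1=k$.

{\em The character map.} Let $R_L(G)$ be the algebra of class functions $f:G\to L$ such that $f(g^\gamma)=\gamma f(g)$ for all $\gamma\in\Gamma$. We view an element $g$ of $G$ with $g^n=1$ as a homomorphism $\Z/n\to G$, and for $a\in A(G)$ we set
$$\widehat a(g)=e_n\cdot g^*a\in L.$$
This does not depend on $n$, and $\widehat a\in R_L(G)$. The map $a\mapsto\widehat a$ preserves products and identity elements. It also commutes with bisets. Indeed, if $n$ is the exponent of $G'\times G$, then the formula
$$e_n\cdot g'^*(Va)=\frac1{|G|}\sum_{g\in G}\big|\{v\in V\mid g'v=vg\}\big|\;e_n\cdot g^*a$$
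holds for class functions, by the invariance of the coefficients of~(\ref{class}). So it holds in $A$.

Now let $n$ be the exponent of $G$. A function $f\in R_L(G)$ takes its values in $L_n$, so we can set
$$\check f=\frac{n}{|\Gamma_n||G|}\sum_{g\in G}g_*\big(f(g)\big)\in A(G).$$
For $b\in L_n$, the function $\widehat b$ on $\Z/n$ is $\gamma\mapsto\gamma b$ on $\Gamma_n$, and zero elsewhere. So by~(\ref{class}), the image of $\check f$ in $R_L(G)$ takes at $x\in G$ the value
$$\frac1{|\Gamma_n||G|}\sum_{\gamma\in\Gamma_n}\sum_{g\in G}\big|\{v\in G\mid xv=vg^\gamma\}\big|\,f(g^\gamma)=f(x).$$
The same computation shows that $a=\frac{n}{|\Gamma_n||G|}\sum_gg_*(e_n\cdot g^*a)$ for any class function~$a$, hence for any $a\in A(G)$, by $(*)$. Thus $a\mapsto\widehat a$ is an isomorphism $A\cong R_L$.

{\em The structure of $L$.} Let $a$ be a non zero element of a $\Gamma$-stable ideal of $L_n$. There is $b\in A(\Z/n)$ with $b\circ a=1$. The second formula of~(\ref{trace}), for the projection $\Z/n\to\un$, gives $e_n=\frac1n\sum_{\gamma\in\Gamma_n}\gamma(a\cdot b)$. So the ideal is $L_n$. Hence the finitely many conjugates of a maximal ideal of $L_n$ have zero intersection, and $L_n$ is a finite product of fields, permuted transitively by $\Gamma_n$. As $L_n^\Gamma=k$, these fields are finite Galois extensions of $k$, and $\Gamma$ is transitive on the $k$-algebra homomorphisms $L_n\to\kb$. By compactness, it is transitive on the $k$-algebra homomorphisms $L\to\kb$.

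Let $z$ be one of these homomorphisms, and $U$ be its stabilizer. For $\sigma\in\Gal(\kb/k)$, define $\rho(\sigma)=\gamma U$ by $\sigma\circ z=z\circ\gamma$. Since $\Gamma$ is abelian, $\rho$ is a continuous homomorphism, and $(U,\rho)$ does not depend on $z$. By Galois theory, the map $l\mapsto\big(\gamma\mapsto z(\gamma l)\big)$ identifies $L$ with the algebra of locally constant functions $u:\Gamma/U\to\kb$ such that $u(\rho(\sigma)x)=\sigma u(x)$. Hence $f\mapsto z\circ f$ is an isomorphism $R_L\cong R_{U,\rho}$. Its inverse sends $f'$ to the function $g\mapsto\big(\gamma\mapsto f'(g^\gamma)\big)$.

Finally, the algebra $L$ attached to $R_{U,\rho}$ is this same algebra of functions on $\Gamma/U$, and it gives back the pair $(U,\rho)$. This proves uniqueness.
\end{pf}

\section{$B$-groups and non cyclotomic Green fields}
If $A$ is not cyclotomic, there is a non-trivial $B$-group $H$ with $e_H\neq0$. Up to Theorem~\ref{relativeversion}, we fix such a group $H$ and a minimal normal subgroup $N$ of $H$. We set
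$$X_n=\{(h_1,\ldots,h_n)\in H^n\mid h_1N=\cdots=h_nN\}.$$
The $n$ projections $X_n\to H$ are surjective, and their kernels are distinct.

\begin{lem}\label{powers}
Let $n\geq1$.
\begin{enumerate}
\item The idempotent $e_{X_n}$ is non zero.
\item The dimension of $A(H^n)$ is at least the number of partitions of a set of cardinality $n$.
\end{enumerate}
\end{lem}
\begin{pf}
1. This holds for $X_1=H$. Let $T=X_{n+1}$. Let $N'\cong N$ be the kernel of the projection $T\to X_n$ on the first $n$ components, and $K$ be the kernel of the last projection $T\to H$. By~(\ref{idem}) and induction, it suffices to show that $m_{T,N'}\neq0$. Proposition~5.3.3 of~\cite{book} states that
$$m_{T,N'}=\frac1{|T|}\sum_{YN'=YK=T}|Y|\,\mu(Y,T)\,m_{T/K,(Y\cap N')K/K}.$$
For each $Y$ in this sum, the last projection maps $Y\cap N'$ isomorphically to a normal subgroup of $H$ contained in $N$. So either $Y=T$, or $Y$ is a complement of $N'$. The term for $Y=T$ is $m_{H,N}=0$.

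Any subgroup containing some $Y$ of the sum also occurs in the sum. So the complements which occur are maximal subgroups of $T$, and each of them contributes $-1/|N|$. There is at least one, defined by $h_{n+1}=h_n$. Hence $m_{T,N'}<0$.

2. For a partition of $\{1,\ldots,n\}$ into $r$ blocks, the elements of $X_n$ which are constant on the blocks form a subgroup $Y\cong X_r$. Two projections $Y\to H$ have the same kernel if and only if their indices are in the same block. So these subgroups are pairwise non conjugate in $H^n$. The images in $A(H^n)$ of the corresponding idempotents $e_Y^{H^n}$ are orthogonal, and they are non zero by Assertion~1.
\end{pf}

The next lemma replaces the labels of Section~4. The formula for $\theta_\pi$ in its proof is borrowed from the algebraic central limit theorem of~\cite{clt}. A {\em pairing} of a set is a partition into subsets of cardinality 2. We denote by $\Delta\in A(H\times H)$ the identity morphism of $H$ in $\CP_A$, that is, the image of the $(H\times H)$-set $H$.

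\begin{lem}\label{wick}
Suppose that $A$ has finite type and that $k$ is algebraically closed. There are linear forms $\theta_\pi:A(H^n)\to k$, indexed by the pairings $\pi$ of $\{1,\ldots,n\}$ for $n\geq0$, with the following properties:
\begin{enumerate}
\item $\theta_\emptyset=\Id_k$, and $\theta_{\sigma\pi}(\sigma b)=\theta_\pi(b)$ for any permutation $\sigma\in\mathfrak S_n$.
\item Let $b\in A(H^n)$ and $b'\in A(H^{n'})$. If $\pi$ is the union of a pairing $\pi_1$ of the first $n$ indices and a pairing $\pi_2$ of the last $n'$, then $\theta_\pi(b\times b')=\theta_{\pi_1}(b)\theta_{\pi_2}(b')$. Otherwise $\theta_\pi(b\times b')=0$.
\item $\theta_\pi(\Delta)\neq0$ for the unique pairing $\pi$ of $\{1,2\}$.
\end{enumerate}
\end{lem}
\begin{pf}
Call {\em point of $H^r$} a $k$-algebra homomorphism $\xi:A(H^r)\to k$. There are finitely many of them. A sequence $s=(s_1,\ldots,s_q)$ in $\{1,\ldots,r\}$ defines a homomorphism $H^r\to H^q$, sending $h$ to $(h_{s_1},\ldots,h_{s_q})$. Composing $\xi$ with the induced map $A(H^q)\to A(H^r)$ gives a point $\xi_s$ of $H^q$. Consider the following conditions:
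\begin{itemize}
\item[(a)] $\xi_{(i,j)}(\Delta)=\delta_{i,j}|Z(H)|$ for all $i$ and $j$.
\item[(b)] $\xi_s=\xi_{s'}$ when $s$ and $s'$ are strictly increasing, of the same length.
\end{itemize}
By Lemma~\ref{powers}, for each $n$ there is a point $\xi$ of $H^n$ which takes the value 1 on the image of $e_{X_n}^{H^n}$. On the image of an $H^n$-set, it counts the fixed points of $X_n$. So $\xi_{(i,j)}(\Delta)$ is the number of elements of $H$ which conjugate the $j$-th projection $X_n\to H$ to the $i$-th. Hence (a) holds.

Fix $r$, and for each $q\leq r$, colour the strictly increasing sequences $s$ of length $q$ by the points $\xi_s$. By Ramsey's theorem, if $n$ is large enough, there is a strictly increasing $s$ of length $r$ such that $\xi_s$ satisfies (a) and (b). So the points of $H^r$ satisfying (a) and (b) form a non empty finite set. These sets form an inverse system for the maps $\xi\mapsto\xi_{(1,\ldots,r-1)}$, and we choose an element of its limit.

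This gives a point $\xi_s$ of $H^q$ for every sequence $s$ of $q$ positive integers, compatibly with permutations. By~(b), it depends only on the order type of $s$, that is, on which inequalities $s_i\leq s_j$ hold. Since $b\times b'$ is the dot product of the inflations of $b$ and $b'$, we also have $\xi_{(s,s')}(b\times b')=\xi_s(b)\xi_{s'}(b')$. Now set
$$d_s=\sum_{\epsilon\in\{0,1\}^q}(-1)^{\epsilon_1+\cdots+\epsilon_q}\,\xi_{2s+\epsilon}.$$
Again $d_s$ depends only on the order type of $s$, and $d_{(s,s')}(b\times b')=d_s(b)d_{s'}(b')$. Moreover $d_s=0$ if some value $s_i$ occurs only once in $s$, because changing $\epsilon_i$ then preserves the order type of $2s+\epsilon$.

For a pairing $\pi$ with $r$ pairs, let $\theta_\pi$ be the average of $d_s$ over the $r!$ maps $s:\{1,\ldots,2r\}\to\{1,\ldots,r\}$ whose fibres are the pairs of $\pi$. Property~1 is clear. For Property~2, suppose first that a pair of $\pi$ meets both sets of indices. Then its value occurs only once among the first $n$ terms of $s$, so $d_s(b\times b')=0$. Otherwise $\pi=\pi_1\sqcup\pi_2$. Each choice of a total order on $\pi_1$ and a total order on $\pi_2$ is then induced by the same number of total orders on $\pi$, so the average factors. Finally $d_{(1,1)}(\Delta)=2|Z(H)|$ by~(a), which gives Property~3.
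\end{pf}

\begin{thm}\label{relativeversion}
Let $A$ be a non cyclotomic Green field of finite type, such that $k=A(\un)$ is algebraically closed of characteristic $0$. Then for every non degenerate tensor category $\CC$ over $k$, there is an extension $A'$ of $A$ with $A'(\un)=k$, and an embedding $\CC\to\proj(A')$.
\end{thm}
\begin{pf}
Let $W=W(\CX)$, where $\CX$ is a set of representatives of the isomorphism classes of objects of $\CC$. We now set
$$\Psi(c,G)=\bigoplus_{n\geq0}\Big(\Hom(\I,c\otimes W^{\otimes n})\otimes_kA(G\times H^n)\Big)_{\mathfrak S_n},$$
where the coinvariants are taken for the simultaneous permutations of the factors $W$ and $H$. This is a functor on $\CC\boxtimes\CB$. Define the product of $m\otimes b$ and $m'\otimes b'$ to be $(m\otimes m')\otimes(b\times b')$, with the factors $W$ and $H$ moved to the right. This product is associative, unital and bifunctorial. It is symmetric because we have taken coinvariants. So $\Psi$ is a commutative Green functor, and the summand $n=0$ gives a morphism $A\to\Psi(\I,-)$.

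For a pairing $\pi$ of $\{1,\ldots,n\}$, let $\omega_\pi:W^{\otimes n}\to\I$ be the morphism which applies $\omega$ to each pair. For $m\otimes b$ in the summand of index $n$ of $\Psi(c,\un)$, set
$$\tau(m\otimes b)=\sum_\pi\theta_\pi(b)\,(\Id_c\otimes\omega_\pi)\circ m.$$
By Property~1 of Lemma~\ref{wick}, this is well defined and unital. By Property~2, it preserves products. So $\tau$ is an augmentation.

For $X\in\CX$, let $i=\iota_X\otimes\Delta\in\Psi(X^*,H)$ and $j=\iota'_X\otimes\Delta\in\Psi(X,H)$, both in the summand $n=1$. Since $\Delta$ is symmetric and $\Delta\circ\Delta=\Delta$, we have $j\circ i=(\iota'_X\otimes\iota_X)\otimes\Delta$, in the summand $n=2$. By Property~3, the morphism $\tau(j\circ i)$ is a non zero multiple of $\Id_X$. After rescaling $j$, Proposition~\ref{criterion} applies. It gives a Green field $A'$, which is a quotient of $\Psi(\I,-)$, and the required embedding.
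\end{pf}

\begin{thm}\label{dichotomy}
Let $A$ be a Green field such that $k=A(\un)$ has characteristic~$0$. The following are equivalent:
\begin{enumerate}
\item $A$ is cyclotomic, that is, $A\cong R_{U,\rho}$ for some pair $(U,\rho)$.
\item For each group $G$, there is a constant $C$ such that $\dim A(G^n)\leq C^n$ for all $n\geq1$.
\item Every extension of $A$ is semisimple.
\end{enumerate}
\end{thm}
\begin{pf}
An extension of a cyclotomic Green field is cyclotomic. So 1 implies 2 and 3, by Theorem~\ref{cyclo}.

\noindent\fbox{$2\Rightarrow1$} This follows from Lemma~\ref{powers}, since the number of partitions of a set of cardinality $n$ grows faster than any exponential.

\noindent\fbox{$3\Rightarrow1$} The Green field $A$ is itself semisimple, so it has finite type by Lemma~\ref{finitetype}. The forms $(a,b)\mapsto b\circ a$ remain non degenerate over $\kb$. Hence $\kb\otimes_kA$ is a Green field of finite type, which extends $A$. If $A$ is not cyclotomic, apply Theorem~\ref{relativeversion} to $\kb\otimes_kA$, and to the category attached to $E=\kb[x]/(x^2)$ in the proof of Corollary~\ref{symmetric}. This gives an extension of $A$ which is not semisimple.
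\end{pf}

\begin{cor}
Let $k$ be a field of characteristic $0$. The map $\rho\mapsto R_{\{1\},\rho}$ is a bijection from the set of continuous homomorphisms $\Gal(\kb/k)\to\Gamma$ to the set of $k$-isomorphism classes of strict Green fields $A$ with $A(\un)=k$. In particular, if $k$ is algebraically closed, then $kR_{\mathbb C}$ is the only such Green field.
\end{cor}
\begin{pf}
A strict Green field has finite type, by Proposition~\ref{known} and Lemma~\ref{finitetype}. It satisfies $\dim A(G^n)=(\dim A(G))^n$. Now apply Theorems~\ref{dichotomy} and~\ref{cyclo}.
\end{pf}

\begin{rem}
The Green fields $e_H^KkB_K^{(p)}$ of~\cite{relative} have finite type. They are not cyclotomic, since the subgroups $H$ which define them map onto $C_p\times C_p$. So Theorem~\ref{relativeversion} applies to all of them, when $k$ is algebraically closed. We do not claim that the extension $A'$ has finite type, and we make no attempt to classify the non cyclotomic Green fields which are themselves semisimple.
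\end{rem}

\section{The Green ring}
In this section $k$ has characteristic 0, and $\kappa$ is a field of characteristic $p>0$. Let $a_\kappa(G)$ be the Grothendieck group of finitely generated $\kappa G$-modules, for direct sums. It is shown in Example~3.19 of~\cite{fields} that $ka_\kappa=k\otimes_\Z a_\kappa$ is a Green field, in which composition is the tensor product of bimodules. It is asked there whether the algebras $\big(ka_\kappa(G\times G),\circ\big)$ are semisimple. Our answer uses string bimodules over the dual numbers, whose tensor products are studied in~\cite{jonsson}.

\begin{thm}\label{greenring}
Let $G$ be a finite group. The algebra $\big(ka_\kappa(G\times G),\circ\big)$ is semisimple if and only if $p$ does not divide $|G|$. If $p$ divides $|G|$, it contains an infinite family of non zero orthogonal idempotents.
\end{thm}
\begin{pf}
Suppose that $p$ does not divide $|G|$. Then $\Q a_\kappa(G\times G)$ is finite dimensional, and $(V,V')\mapsto\dim_\kappa\Hom(V,V')$ is a positive definite form on it. Left multiplication by $V$ is adjoint to left multiplication by the dual bimodule. So the orthogonal of a left ideal is a left ideal. Hence this algebra is semisimple, and it remains so over $k$.

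Now let $P=\langle u\rangle$ be a subgroup of order $p$ of $G$. Set $x=u-1$ and $D=\kappa P/(x^2)$. For $n\geq0$, let $V_n$ be the $(D,D)$-bimodule with basis $a_0,\ldots,a_n,b_1,\ldots,b_n$, where
$$xa_i=b_i,\qquad a_ix=b_{i+1},\qquad xb_i=b_ix=0,$$
with the convention $b_0=b_{n+1}=0$. These are string modules, so they are indecomposable. Their dimensions are distinct, so they are linearly independent in $ka_\kappa(P\times P)$.

In $V_n\otimes_{\kappa P}V_m$, the defining relations are $b_{i+1}\otimes a_j=a_i\otimes b_j$ and $b_i\otimes b_j=0$. So this bimodule has a basis consisting of the elements $a_{i,j}=a_i\otimes a_j$, for $0\leq i\leq n$ and $0\leq j\leq m$, and $b_{i,j}=b_i\otimes a_j$, for $1\leq i\leq n$ and $1\leq j\leq m$. We have $xa_{i,j}=b_{i,j}$ and $a_{i,j}x=b_{i+1,j+1}$, where $b_{i,j}=0$ outside its range. Thus $V_n\otimes_{\kappa P}V_m$ has one summand for each diagonal $i-j=\hbox{constant}$ of $\{0,\ldots,n\}\times\{0,\ldots,m\}$, and a diagonal with $r+1$ points gives a summand $V_r$.

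It follows that the span of the bimodules $V_n$ is closed under composition. For $s\geq0$, let $\chi_s$ be the linear form on this span defined by $\chi_s(V_n)=\max(n+1-s,0)$. It is multiplicative, since $\chi_s(V_n\circ V_m)$ counts the pairs $(i,j)$ with $i+s\leq n$ and $j+s\leq m$. These forms separate the elements of the span, because $\chi_s(V_s)=1$ and $\chi_s(V_n)=0$ for $n<s$. For $n\geq2$, set
$$\varepsilon_n=V_n-2V_{n-1}+V_{n-2}.$$
Then $\chi_s(\varepsilon_n)=\delta_{s,n}$, so the elements $\varepsilon_n$ are non zero orthogonal idempotents.

As a right module, $V_n$ is isomorphic to $D^n\oplus\kappa$. Hence $\varepsilon_n\circ(\kappa P\otimes_\kappa\kappa P)=0$. An automorphism $u\mapsto u^c$ of $P$ acts on $D$ by $x\mapsto cx$. Twisting the right action on $V_n$ by this automorphism gives an isomorphic bimodule, as one sees by multiplying $a_i$ and $b_i$ by $c^i$. Now the $(\kappa P,\kappa P)$-bimodule $\kappa G$ is a direct sum of $w=|N_G(P):P|$ twists of $\kappa P$ and of free bimodules. Therefore
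$$\varepsilon_n\circ\Res_P^G\circ\Ind_P^G=w\,\varepsilon_n.$$
So the elements $f_n=\frac1w\,\Ind_P^G\circ\varepsilon_n\circ\Res_P^G$, for $n\geq2$, are orthogonal idempotents of $ka_\kappa(G\times G)$. They are non zero, since $\varepsilon_n\circ\Res_P^G\circ f_n\circ\Ind_P^G=w\,\varepsilon_n$. A semisimple ring contains no such infinite family.
\end{pf}

\end{document}
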